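\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mis}{\mathrm{mis}}
\title{Consistent Robins--Wang variance estimation for multiple imputation by predictive mean matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive mean matching (PMM) is a standard method of multiple imputation. Yu, D'Agostino McGowan and Williamson recently proposed a Robins--Wang (RW) variance estimator for PMM and left its consistency open. We derive its probability limit with fitted matching coefficients, together with the true asymptotic variance, for every fixed number of imputations and every fixed donor pool size. The estimator is inconsistent in general. Even for a mean of normal data missing completely at random, under a correct imputation model, it can be too small or too large by an arbitrary factor. We construct a modified RW estimator and prove that it is consistent without congeniality, correct specification, or missingness at random. We also find that the pooled point estimate can have a non-normal limit when a predictor density jumps at the end of its support. A one-step adjustment for heavily used donors removes this effect, and the modified variance estimator then gives valid Wald intervals with or without such jumps.
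\end{abstract}

\section{Introduction}

Multiple imputation (MI) fills in missing values several times and averages the resulting estimates. Standard errors usually come from Rubin's rules (Rubin, 1987), which can fail in either direction when the imputation and analysis procedures are uncongenial (Meng, 1994). For parametric imputation, Robins and Wang (2000), hereafter RW, gave a sandwich estimator of the variance that needs neither congeniality nor correct specification.

Many analyses use predictive mean matching (PMM; Little, 1988) instead, since it is the default for numeric variables in \texttt{mice} (van Buuren and Groothuis-Oudshoorn, 2011). PMM copies each missing value from a donor with a similar prediction. The RW theory does not apply, because donors are shared and their identities are discontinuous in the fitted coefficients. The ordinary bootstrap is known to fail for related matching estimators (Abadie and Imbens, 2008).

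Yu, D'Agostino McGowan and Williamson (2026), hereafter YMW, proposed an RW estimator for this setting, called RW-PMM. It sums analysis scores by donor and estimates the RW cross-moment from smoothed donor probabilities. YMW proved that the contribution of one interior recipient to this cross-moment converges when the matching coefficients are known. They pointed out that nonzero conditional means of the summed scores are a possible source of error, and they left open whether the full estimator is consistent with fitted models.

The closest limit theory concerns matching estimators. Abadie and Imbens (2006, 2012) found the variance for a fixed number of matches and a martingale representation. Abadie and Imbens (2016) treated an estimated propensity score, rounded to a grid, and Galvao, Hounyo and Lu (2026) extended this to quantiles. Yang and Kim (2020) obtained a limit law and a replication variance estimator for the PMM estimate of a mean, with one nearest donor and a correct mean model. Yang and Zhang (2023) and Zeng et al.\ (2026) studied matching on two estimated scores, one of which may be misspecified. In these works donors and recipients share one coefficient vector. In \texttt{mice}, the recipients use a new random draw in each imputation, and the analysis is an arbitrary estimating equation.

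We answer the question of YMW and prove an analogue of the RW theorem for PMM. First, we find the sampling variance of the pooled estimate and the probability limit of RW-PMM, including the limit of its cross-moment over all recipients with fitted coefficients. The ratio of the two variances can take any positive value. Second, we give a modified estimator that is consistent for every fixed number of imputations and pool size, with no model assumed correct. Third, we show that the coefficient draws can make the pooled estimate non-normal, and we give an adjustment that restores valid intervals.

Section~\ref{sec:setup} sets out the procedure and the assumptions. Section~\ref{sec:main} states the results, and Section~\ref{sec:alg} summarizes the computation. Section~\ref{sec:examples} works out two examples in closed form, and Section~\ref{sec:disc} discusses limitations. Proofs are in the appendix.

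\section{Variance estimation with imputed data}\label{sec:setup}

\subsection{Data structure and notation}

There are $n$ independent and identically distributed records. Each contains a fully observed vector $W$ and an indicator $R$. For a \emph{donor} ($R=1$) we observe $Z=(W,A,Y)$. For a \emph{recipient} ($R=0$), $A$ and $Y$ are missing. The variable $A$ is imputed by PMM. The variable $Y$, which may be absent, is then imputed from a parametric model with parameter $\gamma$. This includes the validation design of Giganti and Shepherd (2020).

Let $\cO$ and $\cM$ be the sets of donors and recipients, with $N=|\cO|$. Write $\pi_r=P(R=r)$, let $P_r$ and $E_r$ denote probability and expectation given $R=r$, and let $P_n$ denote the sample average. For a vector $v$, put $v^{\otimes2}=vv^\top$.

The matching predictors $x\in\mathbb R^\nu$ are part of $W$ and include an intercept. The least-squares coefficient of $A$ on $x$ among donors is $\hat\theta$, with limit $\theta^*$. Put
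\[
t=x^\top\theta^*,\qquad \rho=\frac{P(R=0\mid t)}{P(R=1\mid t)},\qquad \psi=(\theta,\gamma).
\]
The density of $x^\top\theta$ under $P_r$ is $f_{r,\theta}$, and its law under $P_1$ is $F_\theta$.

\subsection{Point estimation using multiple imputation}

Fix the number of imputations $m\ge1$ and the pool size $k\ge1$. Donors are sorted by $a_j=x_j^\top\hat\theta$, with ties in random order. Imputation $p$ begins with a parameter draw $\psi^{(p)}$. Recipient $i$ selects a donor $J_i^{(p)}$ uniformly from the block of $k$ consecutive donors nearest to $t_i^{(p)}=x_i^\top\theta^{(p)}$ and copies its value of $A$. It then generates $Y$ from $\gamma^{(p)}$ and an independent random seed $\xi_i^{(p)}$.

Let $U(Z;\beta)$ be the analysis score, including any eligibility indicator. Let $H(W,A,\xi;\gamma,\beta)$ be the same score when $Y$ is generated from $\gamma$ and $\xi$. The completed-data scores are
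\[
U_j^{(p)}(\beta)=U(Z_j;\beta)\quad(j\in\cO),\qquad
U_i^{(p)}(\beta)=H\bigl(W_i,A_{J_i^{(p)}},\xi_i^{(p)};\gamma^{(p)},\beta\bigr)\quad(i\in\cM).
\]
The estimate $\hat\beta^{(p)}$ solves $P_nU^{(p)}(\beta)=0$, and $\hat\beta=m^{-1}\sum_p\hat\beta^{(p)}$. Put $\hat\tau_p=-P_n\partial_\beta U^{(p)}(\hat\beta^{(p)})$ and $\hat\tau=m^{-1}\sum_p\hat\tau_p$.

To describe the limit, give each recipient a donor record $Z^\dagger$ drawn from $P_1$ conditionally on having the same $t$. Define
\[
U^\dagger(\beta)=R\,U(Z;\beta)+(1-R)H(W,A^\dagger,\xi;\gamma^*,\beta).
\]
The target $\beta^*$ solves $EU^\dagger(\beta)=0$. As in RW, it may differ from the complete-data parameter. Omitted parameters are set to their limits.

\subsection{Variance estimation using RW-PMM}

Let $d_j^{(p)}$ be the estimated influence contribution of donor $j$ to $\hat\psi$, with average $\bar d_j$ over imputations. By the decomposition in the appendix of YMW, their estimator is $\widehat\Gamma^\circ=n^{-1}\hat\tau^{-1}\widehat\Delta^\circ\hat\tau^{-\top}$, where
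\begin{equation}\label{eq:ymw}
\widehat\Delta^\circ=\frac1n\sum_{j\in\cO}\Biggl[\frac1m\sum_p\Bigl\{U_j^{(p)}+\sum_{i\in\cM:\,J_i^{(p)}=j}U_i^{(p)}\Bigr\}+\hat\kappa^\circ\bar d_j\Biggr]^{\otimes2}
+\hat\kappa^\circ\widehat W_d\hat\kappa^{\circ\top}.
\end{equation}
Here scores are evaluated at $\hat\beta^{(p)}$, and $\widehat W_d=(nm)^{-1}\sum_{j,p}(d_j^{(p)}-\bar d_j)^{\otimes2}$.

The $\gamma$ columns of $\hat\kappa^\circ$ are the usual average of products of analysis scores and imputation scores $S$. For the $\theta$ columns, let $G^\circ(W,a)$ be the mean of $H$ under the working model $A\sim N(a,\sigma^2)$. Let $I_r=[a_{(r)},a_{(r+k)}]$ have midpoint $\bar a_r$, and let $\dot G_{ir}$ be the average of $\partial_aG^\circ(W_i,a)$ over $I_r$. The $\theta$ columns are the average over imputations of
\begin{equation}\label{eq:kymw}
\frac1n\sum_{i\in\cM}\sum_{r=1}^{N-k}\omega_{ir}\dot G_{ir}\Bigl(x_i-\frac{x_{(r)}+x_{(r+k)}}2\Bigr)^{\!\top},
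\qquad \omega_{ir}=\frac{|I_r|}k\,\phi_{s_i}\bigl(\bar a_r-t_i^{(p)}\bigr).
\end{equation}
In this formula $\phi_s$ is the $N(0,s^2)$ density, $s_i^2=x_i^\top\Sigma x_i$, and $\Sigma=\sigma^2(\sum_{\cO}x_jx_j^\top)^{-1}$. The parameters $\sigma,\gamma,\beta$ take their values from imputation $p$.

\subsection{Regularity conditions}

An \emph{envelope} is a function $B\ge1$ with finite moments of all orders. The letter $B$ may denote different envelopes in different places.

\begin{itemize}
\item[(A1)] \emph{Sampling.} We have $\pi_0>0$, and $P(R=1\mid W)$ is bounded away from zero. Under $P_1$, $x$ and $A$ have envelopes, and $E_1\{xx^\top\Var_1(A\mid x)\}$ is nonsingular. Under $P_1$, some predictor $u$ with $\theta_u^*\ne0$ has a conditional density given $A$ and the other predictors.

\item[(A2)] \emph{Imputation parameters.} The estimate $\hat\psi$ is computed from donors, and $\hat\psi-\psi^*=P_nd+o_p(n^{-1/2})$. The function $d$ has mean zero, has an envelope, and vanishes for recipients. Given the data, the draws $\psi^{(p)}$ are independent, with a common law depending only on the donors. The conditional law of $\sqrt n(\psi^{(p)}-\hat\psi)$ converges in total variation, in probability, to $N(0,Q)$ with $Q$ nonsingular.

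\item[(A3)] \emph{Analysis.} With probability tending to one, each $\hat\beta^{(p)}$ is a root in a compact convex set $\mathcal B$. The only zero of $EU^\dagger$ in $\mathcal B$ is $\beta^*$, and $\tau=-E\partial_\beta U^\dagger(\beta^*)$ is nonsingular. The functions $U$ and $H$ are twice continuously differentiable in $\beta$. For $\beta\in\mathcal B$ and $\gamma$ near $\gamma^*$, they and these derivatives are bounded by $B(Z)$ and $B(W)B(A)B(\xi)$, respectively. For each $\beta$, both $H$ and $\partial_\beta H$ are almost surely continuous at $(W,A^\dagger,\xi,\gamma^*)$ under $P_0$.

\item[(A4)] \emph{Expected score.} Let $G(W,a,\theta,\gamma)$ be the mean of $H(W,A,\xi;\gamma,\beta^*)$ over $\xi$ and over $A\sim P_1(\cdot\mid x^\top\theta=a)$, with $W$ held fixed. For each $\theta$ this determines $G$ for $F_\theta$-almost every $a$. Some version, defined for all $a$, has the following properties for $P_0$-almost every $W$. It is differentiable at $(t,\theta^*,\gamma^*)$, and
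\[
|G(W,a,\theta,\gamma)-G(W,t,\theta^*,\gamma^*)|\le B(W)\{|a-t|+|\psi-\psi^*|\}
\]
whenever the term in braces is below a fixed positive constant.

\item[(A5)] \emph{Edges.} There are $C_*<\infty$ and $\alpha\in[0,1]$ such that, for $\theta,\theta'$ near $\theta^*$,
\[
P_0\{f_{0,\theta'}(x^\top\theta')>C_*f_{1,\theta}(x^\top\theta')\}\le C_*|\theta-\theta'|^{1+\alpha}.
\]
\end{itemize}

These conditions allow unbounded predictors, a discrete $A$, and restrictions such as $A>c_0$. They assume no model for $A$ or $Y$, and they allow missingness to depend on the missing values. The usual normal and $t$ coefficient draws satisfy the last part of (A2) by Scheff\'e's theorem.

Condition (A5) limits how many recipients a change of coefficients can move away from the donors. By (A1), $f_{0,\theta'}\le Cf_{1,\theta'}$. For $C_*\ge2C$, the event in (A5) therefore implies $f_{1,\theta'}>2f_{1,\theta}$, and on that set
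\[
f_{1,\theta'}\le2|f_{1,\theta'}-f_{1,\theta}|,\qquad f_{1,\theta'}\le12\bigl(f_{1,\theta'}^{1/2}-f_{1,\theta}^{1/2}\bigr)^2 .
\]
Thus (A5) holds with $\alpha=0$ if $\theta\mapsto f_{1,\theta}$ is Lipschitz in $L^1$, as for a single uniform predictor. It holds with $\alpha=1$ if $\theta\mapsto f_{1,\theta}^{1/2}$ is Lipschitz in $L^2$, as for normal predictors.

\section{Improved RW variance estimation with PMM}\label{sec:main}

\subsection{Sampling variance of the pooled estimate}

Write $G=G(W,t,\theta^*,\gamma^*)$ for a recipient's expected score, and $G_i$ for its value at recipient $i$. Define
\[
\mu=E_0(G\mid t),\qquad g=E_0\{H(W',A,\xi)\mid t'=t\}-\mu .
\]
In $g$, the pair $(t,A)$ belongs to a donor and is held fixed, while the average is over a recipient $W'$ with index $t'$. So $g$ is the effect of a donor's value on the score of a typical recipient, and $E_1(g\mid t)=0$.

There are two sensitivity matrices, one for the donors' coefficients and one for the draws:
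\[
\kappa_0=E\{(1-R)\partial_\theta G\},\qquad
\kappa_1=E\bigl\{(1-R)(\partial_aG\,x^\top,\ \partial_\gamma G)\bigr\},\qquad
\kappa=\kappa_1+(\kappa_0,0).
\]
With $V_\mis=E\{(1-R)(U^\dagger-G)^{\otimes2}\}$, put
\begin{equation}\label{eq:Delta}
\Delta=E\{R(U+\kappa d+\rho g)+(1-R)G\}^{\otimes2}
+\frac{E(R\rho^2g^{\otimes2})}{2k}
+\frac{V_\mis+\kappa_1Q\kappa_1^\top}{m},
\end{equation}
where the square in the first term is inside the expectation. Let $V=\tau^{-1}\Delta\tau^{-\top}$.

\begin{theorem}\label{th:clt}
Under (A1)--(A5) with $\alpha>0$, for all fixed $m$ and $k$,
\[
\sqrt n(\hat\beta-\beta^*)\Rightarrow N(0,V).
\]
\end{theorem}

The second term in \eqref{eq:Delta} comes from uneven donor spacings, and its factor $1/(2k)$ is familiar from Abadie and Imbens (2006). The third resembles the finite-$m$ term that YMW derive for parametric imputation. It involves $\kappa_1$ rather than $\kappa$ because the draws move only the recipients.

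\subsection{The probability limit of RW-PMM}

The next result uses conditions on the extra quantities in \eqref{eq:ymw}.
\begin{itemize}
\item[(A6)] We have $P_n|d^{(p)}-d|^2\to_p0$ and $\sigma^{(p)}\to_p\sigma^*>0$. Near the limiting parameters, $\partial_aG^\circ$ is jointly continuous in $(W,a,\sigma,\gamma,\beta)$ and bounded by $B(W)(1+|a|)^C$. The imputation score $S$ satisfies the envelope and continuity conditions imposed on $H$.
\end{itemize}

\begin{theorem}\label{th:ymw}
Under (A1)--(A6) with $\alpha>0$, for all fixed $m$ and $k$,
\[
\hat\kappa^\circ\to_p\kappa^\circ=E\Bigl[(1-R)\Bigl(\partial_aG^\circ(W,t)\{x-E_1(x\mid t)\}^\top,\ U^\dagger S^\top\Bigr)\Bigr].
\]
Moreover, $n\widehat\Gamma^\circ\to_p\tau^{-1}\Delta^\circ\tau^{-\top}$, where
\begin{equation}\label{eq:Dymw}
\Delta^\circ=E\bigl[R\{U+\kappa^\circ d+\rho(g+\mu)\}^{\otimes2}\bigr]
+\frac{E\{R\rho^2(g+\mu)^{\otimes2}\}}{2k}
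+\frac{E\{(1-R)U^{\dagger\otimes2}\}}m .
\end{equation}
\end{theorem}

The matrix $\kappa^\circ$ rests on the normal working model, whereas $\kappa$ does not. Even if they agree, subtracting \eqref{eq:Delta} from \eqref{eq:Dymw} leaves
\begin{align}
\Delta^\circ-\Delta={}&E\bigl[R\rho\{(U+\kappa d)\mu^\top+\mu(U+\kappa d)^\top\}\bigr]+\Bigl(1+\frac1{2k}\Bigr)E(R\rho^2\mu^{\otimes2})\notag\\
&-\Bigl(1-\frac1m\Bigr)E\{(1-R)G^{\otimes2}\}-\frac1m\kappa_1Q\kappa_1^\top.\label{eq:gap}
\end{align}
The reason is that $G_i$ varies with the recipient, but RW-PMM assigns it to the donors. The part $\mu$ is then magnified by donor reuse. The part $G_i-\mu$ is spread over $m$ different donors, and most of its variance is lost. Section~\ref{sec:examples} shows that either effect can dominate. Both vanish in one important case.

\begin{corollary}\label{cor:lin}
In Theorem~\ref{th:ymw}, let $U=z(A-z^\top\beta)$ with $z$ a function of $W$, and suppose that $E_1(A\mid W)=x^\top\theta^*=z^\top\beta^*$. Then $G=0$, $\kappa^\circ=\kappa$, and $\Delta^\circ=\Delta-m^{-1}\kappa_1Q\kappa_1^\top$, with $\kappa_1=E\{(1-R)zx^\top\}$.
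\end{corollary}

So RW-PMM is correct as $m\to\infty$ for a linear analysis with a correct mean, even under heteroscedasticity. This agrees with its good performance in the linear simulations of YMW.

\subsection{A consistent RW estimator}\label{sec:new}

The remedy is to leave $G_i$ with the recipient and pass only $U_i^{(p)}-G_i$ to the donor. Otsu and Rai (2017) and Yang and Kim (2020) use a separation of this kind for means. Choose a deterministic integer $L\asymp n^{c_1}$ and step size $b\asymp n^{-c_2}$ with $0<2c_2<c_1<1/2$, for instance $c_1=2/5$ and $c_2=1/6$.

\medskip\noindent\emph{Expected scores.}
With fresh seeds $\xi_{ij}$, let
\[
\widehat G_i(\theta,\theta',\gamma)=\frac1L\sum_jH(W_i,A_j,\xi_{ij};\gamma,\hat\beta),
\]
where the sum is over the $L$ donors for which $x_j^\top\theta$ is nearest to $x_i^\top\theta'$. Let $\widehat G_i$ be its value at $(\theta^{(1)},\theta^{(1)},\gamma^{(1)})$.

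\medskip\noindent\emph{Sensitivities.}
At the same point, take coordinatewise difference quotients of $n^{-1}\sum_{\cM}\widehat G_i(\theta,\theta',\gamma)$ with step $b$. Those in $\theta$ form $\hat\kappa_0$, and those in $(\theta',\gamma)$ form $\hat\kappa_1$. Set $\hat\kappa=\hat\kappa_1+(\hat\kappa_0,0)$.

\medskip\noindent\emph{Heavily used donors.}
Call the pair $(i,p)$ \emph{flagged} if its donor is used more than $L$ times in imputation $p$. With $\hat e_i^{(p)}=U_i^{(p)}(\hat\beta^{(p)})-\widehat G_i$, define
\begin{equation}\label{eq:tilde}
\tilde\beta=\hat\beta-\frac1{nm}\sum_p\hat\tau_p^{-1}\sum_{i:\,(i,p)\text{ flagged}}\hat e_i^{(p)} .
\end{equation}
If no pair is flagged, $\tilde\beta$ is the usual pooled estimate.

\medskip\noindent\emph{Sandwich.}
Set $\hat\eta_i=\widehat G_i$ for recipients. For donors, set
\[
\hat\eta_j=\frac1m\sum_p\Biggl\{U(Z_j;\hat\beta^{(p)})+\sum_{\substack{i:\,J_i^{(p)}=j\\(i,p)\text{ unflagged}}}\hat e_i^{(p)}\Biggr\}+\hat\kappa\bar d_j .
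\]
Let $\widehat Q$ be $n$ times the covariance matrix used for the draws. The estimator is
\begin{equation}\label{eq:new}
\widehat\Gamma=\frac1n\hat\tau^{-1}\Bigl(P_n\hat\eta^{\otimes2}+\frac1m\hat\kappa_1\widehat Q\hat\kappa_1^\top\Bigr)\hat\tau^{-\top},
\end{equation}
which is positive semidefinite by construction.

\begin{theorem}\label{th:main}
Assume (A1)--(A5) with any $\alpha\ge0$, and suppose that $P_n|\bar d-d|^2\to_p0$ and $\widehat Q\to_pQ$. For all fixed $m\ge1$ and $k\ge1$,
\[
\sqrt n(\tilde\beta-\beta^*)\Rightarrow N(0,V),\qquad n\widehat\Gamma\to_pV.
\]
If $\alpha>0$, then also $\tilde\beta-\hat\beta=o_p(n^{-1/2})$.
\end{theorem}

Hence the Wald interval for any contrast with positive limiting variance has asymptotically nominal coverage of its value at $\beta^*$. When $\alpha>0$, it can be centered at the unchanged pooled estimate. Proposition~\ref{pr:edge} shows that this can fail when $\alpha=0$.

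\section{Implementation}\label{sec:alg}

The calculation needs the recorded donors and draws, as RW-PMM does. Beyond the original analyses it takes $O(nL)$ score evaluations, and no model is refitted.

\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: Consistent RW variance estimation with PMM}\par\smallskip
\textbf{Step 1 (Impute and analyze).} Obtain $J_i^{(p)}$, $\psi^{(p)}$, $\hat\beta^{(p)}$, $\hat\tau_p$, $\bar d_j$ and $\widehat Q$.\par
\textbf{Step 2 (Average).} Compute $\widehat G_i$ from $L$ nearby donors for each recipient.\par
\textbf{Step 3 (Differentiate).} Repeat Step 2 with each coordinate shifted by $b$, giving $\hat\kappa_0$ and $\hat\kappa_1$.\par
\textbf{Step 4 (Assemble).} Flag recipients of donors used more than $L$ times. Return $\tilde\beta$ and $\widehat\Gamma$ from \eqref{eq:tilde} and \eqref{eq:new}.
\end{minipage}}\end{center}

\section{Examples with known limits}\label{sec:examples}

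In both examples $R$ is independent of the data, $Y$ is absent, the normal imputation regression is correct, and the draws are those of \texttt{mice}.

\subsection{Normal predictors}

Let $u_1,u_2,\varepsilon$ be independent standard normal variables, with $x=(1,u_1,u_2)^\top$ and $A=u_1+\sigma\varepsilon$. We estimate the mean of $A+cu_2$ for a known constant $c$, so $U=A+cu_2-\beta$. Here
\[
G(W,a,\theta)=\frac{\theta_1(a-\theta_0)}{\theta_1^2+\theta_2^2}+cu_2 ,
\]
and (A1)--(A6) hold with $\alpha=1$. Direct substitution gives
\[
G=u_1+cu_2,\quad \mu=u_1,\quad g=\sigma\varepsilon,\quad \kappa=\kappa^\circ=0,\quad \kappa_1=\pi_0(1,0,0),\quad Q=\frac{\sigma^2}{\pi_1}I .
\]
With $q_k=1/\pi_1+\pi_1\rho^2/(2k)$, formulas \eqref{eq:Delta} and \eqref{eq:Dymw} become
\[
\Delta=1+c^2+\sigma^2\Bigl(q_k+\frac\rho m\Bigr),\qquad
\Delta^\circ=(1+\sigma^2)\Bigl(q_k+\frac{\pi_0}m\Bigr)+c^2\Bigl(\pi_1+\frac{\pi_0}m\Bigr).
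\]

For $c=0$ and small $\sigma$, the ratio $\Delta^\circ/\Delta$ exceeds $1/\pi_1$. As $c\to\infty$, it tends to $\pi_1+\pi_0/m$. It therefore takes every value in $(0,\infty)$ within this family, and the limiting coverage of a nominal 95\% RW-PMM interval takes every value in $(0,1)$.

For a numerical illustration, take $\pi_1=1/4$, $k=5$, $m=25$ and $\sigma=1$. For the plain mean of $A$, the ratio is $8.51/5.345=1.59$ and the limiting coverage is $0.987$. As $c\to\infty$, the ratio tends to $0.28$ and the coverage to $0.70$. The interval of Theorem~\ref{th:main} has limiting coverage $0.95$ throughout.

\subsection{A uniform predictor}

Now let $x=(1,u)^\top$ with $u$ uniform on $(0,1)$, let $A=u+\sigma\varepsilon$ with independent standard normal $\varepsilon$, and let $U=A-\beta$. Then $G(W,a,\theta)=(a-\theta_0)/\theta_1-1/2$, and (A1)--(A5) hold with $\alpha=0$. A coefficient draw can push on the order of $\sqrt n$ recipients past the last donor. They all copy from the same $k$ records.

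\begin{proposition}\label{pr:edge}
In this example, for all fixed $m$ and $k$,
\[
\sqrt n(\hat\beta-\beta^*)\Rightarrow X_0+\frac1m\sum_p\kappa_1\Xi_p+\sigma(c_+\bar\varepsilon_++c_-\bar\varepsilon_-).
\]
The variables $X_0\sim N(0,\Delta-m^{-1}\kappa_1Q\kappa_1^\top)$, $\Xi_p=(\Xi_{p0},\Xi_{p1})^\top\sim N(0,Q)$ and $\bar\varepsilon_\pm\sim N(0,1/k)$ are independent, and
\[
c_+=\frac{\pi_0}m\sum_p(\Xi_{p0}+\Xi_{p1})_+,\qquad c_-=\frac{\pi_0}m\sum_p(-\Xi_{p0})_+ .
\]
This limit is not normal. Its variance exceeds $\Delta$ by $\sigma^2E(c_+^2+c_-^2)/k$, which is bounded away from zero as $m\to\infty$.
\end{proposition}

Thus $\alpha>0$ cannot be dropped from Theorem~\ref{th:clt}. The example has a prediction density that is positive on a compact interval, a common assumption in matching theory and a feature of the YMW benchmark. The effect differs from the bias reported by von Hippel (2025), which arises when missingness depends strongly on the predictor.

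\section{Discussion}\label{sec:disc}

RW-PMM is inconsistent in general, and Theorem~\ref{th:ymw} gives its exact asymptotic error. Estimator \eqref{eq:new} gives PMM the guarantee that RW established for parametric imputation. It does so at every fixed $m$, including single imputation.

The results have several limitations. They concern $\beta^*$, so they do not remove bias caused by a wrong imputation model. They hold for fixed $m$ and $k$, and we have not proved uniformity in either. We treat one PMM variable with fully observed predictors, followed by parametric models fitted to the donors. Chains in which imputed values enter a later matching step are not covered. Finally, we report no simulations, and the best finite-sample choice of $L$ and $b$ remains to be studied.

\appendix
\section{Variance Derivations}

We write $O_p(n^{c+})$ for a quantity that is $O_p(n^{c+\epsilon})$ for every $\epsilon>0$. The maximum of an envelope over polynomially many records or seeds is $O_p(n^{0+})$. So is the range of the predictions, and so is the maximum of conditional expectations of an envelope. Put $D_n=\sqrt nP_nd$, and let $D_n^\theta$ be its $\theta$ block.

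We use two regimes. The \emph{fitted regime} is the actual procedure, with donor coefficient $\theta=\hat\theta$. In the \emph{local regime}, the coefficients are deterministic:
\[
\theta=\theta^*+h/\sqrt n,\qquad \psi^{(p)}=\psi^*+v_p/\sqrt n .
\]
We exclude the Lebesgue-null set of $v=(v_1,\dots,v_m)$ on which $P_0(x^\top\theta^{(p)}=x^\top\theta^{(q)})>0$ for some $p\ne q$. In both regimes $a_j=x_j^\top\theta$. Given the indicators, donors and coefficients, the recipients are independent with law $P_0$. Arguments in the local regime remain valid after a fixed number of subjects is deleted.

\subsection{Donor spacings and fitted coefficients}

Set $a_{(r)}=-\infty$ for $r<1$ and $a_{(r)}=\infty$ for $r>N$. A donor $j$ of rank $r$ belongs to the pool of each point in $C_j=(\bar a_{r-k},\bar a_r]$. Define
\[
w_j=\frac N{2k}F_\theta[a_{(r-k)},a_{(r+k)}],
\]
so that $F_\theta(C_j)/k\le2w_j/N$. Let $\delta_l(a)$ be the distance from $a$ to its $l$th nearest donor prediction.

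\begin{lemma}\label{l:space}
\begin{itemize}
\item[(i)] For integrable $\varphi$, the density of the signed measure $E_r[\varphi\mathbf1\{x^\top\theta\in\cdot\}]$ is continuous in $L^1(\mathbb R)$ as a function of $\theta$ near $\theta^*$.
\item[(ii)] With probability tending to one, for all $\theta$ near $\theta^*$, every interval with no donor prediction in its interior has $F_\theta$-probability at most $C\log n/n$.
\item[(iii)] Let $\theta,\theta'\to_p\theta^*$ depend only on donors and draws, and let $l\le N$. Then $E_0\{B(W)\delta_l(x^\top\theta)\}=O_p(ln^{-1+})$, where $E_0$ averages over a new recipient. For any one recipient, $\delta_l(x_i^\top\theta')=O_p(ln^{-1+})$.
\item[(iv)] In both regimes, $\sum_j|F_\theta(C_j)/k-w_j/N|\to_p0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Replace $\varphi$ by its conditional mean given $x$. By (A1), $u$ has a density given the other predictors under both $P_1$ and $P_0$. The map $u\mapsto x^\top\theta$ is affine with nonzero slope, and affine substitutions act continuously on $L^1(\mathbb R)$. Integrate over the other predictors by dominated convergence.

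(ii) Slabs form a VC class. For such a class, with probability tending to one, every member containing none of $N$ independent points has probability at most $C\log N/N$ (Haussler and Welzl, 1987).

(iii) By (ii), (A1) and H\"older's inequality, each gap between donors, and each tail, carries $B\,dP_0$-mass $O_p(n^{-1+})$, uniformly. On an interior gap, $\delta_l$ is at most the length of a window extending up to $l$ donors to each side. These lengths sum to at most $2l$ times the range. On the tails, use $\delta_l(a)\le|a|+\max_j|a_j|$ and a larger envelope. This proves the first claim. The second follows from Markov's inequality, since by (i) the $P_0$-laws of $x^\top\theta'$ and $x^\top\theta$ are $o_p(1)$ apart in total variation.

(iv) The end cells are negligible by (ii). It therefore suffices to bound the sum over $r$ of the absolute difference between the masses of the two halves of $I_r$. There are $O_p(n^{1/2+})$ intervals longer than $n^{-1/2}$, with total mass $O_p(n^{-1/2+})$. For any compactly supported Lipschitz function $\tilde f$, the shorter intervals contribute at most $k\|f_{1,\theta}-\tilde f\|_1+O(n^{-1/2})$. Apply (i) and let $\tilde f$ approach $f_{1,\theta^*}$.
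\end{proof}

\paragraph{Substituting the fitted coefficient.}
A change of order $n^{-1/2}$ in $\theta$ can rearrange the matches, so continuity cannot be used to pass from deterministic $\theta$ to $\hat\theta$. We instead condition on the normal equations by Fourier inversion, adapting the method of Le Cam (1958) and Holst (1979).

For fixed $\theta$, let $\cG_\theta$ be generated by the indicators $R_i$, the recipients' records, the donor predictions $x_j^\top\theta$, and all seeds, including those for donor selection. Given $\cG_\theta$, the donor records are independent. Call a statistic \emph{additive} if, for each $\theta$, it is a $\cG_\theta$-measurable term plus a sum over $j\in\cO$ of functions of $\cG_\theta$ and $Z_j$.

\begin{lemma}\label{l:sub}
Let $T_n(\theta)$ be a jointly measurable statistic, and let $T_{n,\ell}(\theta)$ be its value when the first $\ell$ subjects are deleted. Suppose that for each fixed $\ell$:
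\begin{itemize}
\item[(a)] $T_{n,\ell}$ is additive;
\item[(b)] $T_n(\hat\theta)-T_{n,\ell}(\hat\theta)\to_p0$, with $\hat\theta$ fitted to the full sample;
\item[(c)] $(T_{n,\ell}(\theta^*+h/\sqrt n),D_n^\theta)\Rightarrow(T+Mh,D^\theta)$ for every $h$, where the matrix $M$ and the law of $(T,D^\theta)$ do not depend on $h$ or $\ell$.
\end{itemize}
Then $T_n(\hat\theta)\Rightarrow T+MD^\theta$.
\end{lemma}

\begin{proof}
Put
\[
y_i=R_ix_i(A_i-t_i),\qquad S_n(\theta)=\sum_{i>\ell}R_ix_i(A_i-x_i^\top\theta),\qquad \mathsf X=\sum_{i>\ell}R_ix_ix_i^\top .
\]
Let $M_x=E(Rxx^\top)$, so the $\theta$ block of $d_i$ is $M_x^{-1}y_i$.

\emph{Step 1: the deleted subjects smooth the fit.}
Let $\hat\theta_0$ solve $S_n=0$, and let $\mathsf X_\ell$ be the Gram matrix of the deleted donors. Then
\[
\zeta_n:=-S_n(\hat\theta)=\mathsf X(\mathsf X+\mathsf X_\ell)^{-1}\sum_{i\le\ell}R_ix_i(A_i-x_i^\top\hat\theta_0).
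\]
Fix the remaining subjects. Almost surely, as a function of the deleted donors' values $u_i$, the vector $\zeta_n$ converges in $C^1$ on compact sets to $\zeta=\sum_{i\le\ell}y_i$.

The derivative of $y_i$ in $u_i$ is $R_i\{e_u(A_i-t_i)-\theta_u^*x_i\}$, where $e_u$ is the coordinate vector of $u$. It is not confined to a hyperplane. Indeed, suppose $c_u(A-t)=\theta_u^*c^\top x$ almost surely under $P_1$. Multiplying by $c^\top x$ and taking expectations gives $E_1(c^\top x)^2=0$, so $c=0$. Hence the derivative of $\zeta$ has rank $\nu$ with probability tending to one as $\ell\to\infty$.

Given the deleted subjects' indicators, values of $A$ and other predictors, their $u_i$ have a joint density. Near a point of rank $\nu$, complete $\zeta$ to a diffeomorphism and change variables. This shows that the part of the law of $\zeta$ coming from such points is absolutely continuous, and that the corresponding part for $\zeta_n$ converges to it in total variation.

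We now use Prohorov's theorem. Standardized sums of independent and identically distributed vectors with finite nonsingular covariance converge to the normal law in total variation, provided some convolution power has a nonzero absolutely continuous component (Prohorov, 1952; for vectors, Bally and Caramellino, 2016). The normal density can be approximated in $L^1$ by densities with compactly supported characteristic functions, by convolution with a Fej\'er kernel.

Consequently, given $\epsilon,s_0>0$, there are $\ell$ and a density $q$ with the following properties. The characteristic function $\hat q$ vanishes for $|s|>s_0/2$, and the conditional law of $\zeta_n$ is within $\epsilon+o(1)$ of $q$ in total variation. At that cost, we may replace $\hat\theta$ in $T_{n,\ell}(\hat\theta)$ by the solution $\tilde\theta$ of $-S_n(\tilde\theta)=\tilde\zeta$, where $\tilde\zeta\sim q$ is independent of everything else.

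\emph{Step 2: a bound on characteristic functions.}
Fix $\theta$. For a scalar additive statistic $X$ with donor terms $X_j$, define
\[
\|X\|^2=\sum_j\{1-|E(e^{\mathrm iX_j}\mid\cG_\theta)|^2\}
=\frac12\sum_jE\bigl(|e^{\mathrm i(X_j-X_j')}-1|^2\mid\cG_\theta\bigr),
\]
where primes denote conditionally independent copies. The second form and Minkowski's inequality give the triangle inequality. The first gives
\begin{equation}\label{eq:cf}
|E(e^{\mathrm iX}\mid\cG_\theta)|\le\exp(-\|X\|^2/2).
\end{equation}

Let $A'$ be a copy of $A$, conditionally independent given $x$. By (A1), we can choose $s_0$ so that the bounded matrix
\[
\Omega=xx^\top(A-A')^2\mathbf1\{|x||A-A'|\le1/s_0\}
\]
has a nonsingular mean. For $|s|\le s_0$, Jensen's inequality and $1-\cos z\ge z^2/4$ for $|z|\le1$ give
\[
1-\bigl|E_1(e^{\mathrm is^\top x(A-x^\top\theta)}\mid x^\top\theta)\bigr|^2\ge\tfrac14s^\top E_1(\Omega\mid x^\top\theta)s .
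\]
By Hoeffding's inequality, outside a $\cG_\theta$-event of probability $O(e^{-cn})$, uniformly in $\theta$,
\begin{equation}\label{eq:lower}
\|s^\top S_n(\theta)/\sqrt n\|\ge c|s|\qquad\text{for }|s|\le s_0\sqrt n .
\end{equation}

Take $\theta=\theta^*+h/\sqrt n$ and a fixed vector $\lambda$. Put $X(s)=\lambda^\top T_{n,\ell}(\theta)+s^\top S_n(\theta)/\sqrt n$. Let $s'$ minimize $\|X(s)\|$ over $|s|\le s_0\sqrt n/2$. On this ball, \eqref{eq:lower} and the triangle inequality give
\[
\|X(s)\|\ge c|s-s'|/2,\qquad \|X(s)\|\ge c|s|-\|X(0)\|.
\]
By the first bound, the integral of $|E(e^{\mathrm iX(s)}\mid\cG_\theta)|$ over the ball is at most a constant.

Also, $\|X(0)\|=O_p(1)$. To see this, note that $X(0)$ is tight by (c). For a large integer $K$, we therefore have $|E(e^{\mathrm iX(0)/K}\mid\cG_\theta)|\ge1/2$ with high probability. Then \eqref{eq:cf} gives $\|X(0)\|\le K\|X(0)/K\|\le K\sqrt{2\log2}$.

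By the second bound, the part of the integral over $|s|>K'$ tends to zero in probability as $n\to\infty$ and then $K'\to\infty$. It is bounded off an exponentially small event, so it also tends to zero in mean.

\emph{Step 3: inversion.}
Fourier inversion of $q$ gives
\[
\mathcal I_n(h):=n^{\nu/2}E\bigl[e^{\mathrm i\lambda^\top T_{n,\ell}(\theta)}q\{-S_n(\theta)\}\bigr]
=(2\pi)^{-\nu}\int\hat q(s/\sqrt n)\,Ee^{\mathrm iX(s)}\,ds .
\]
We have $S_n(\theta)/\sqrt n=M_x(D_n^\theta-h)+o_p(1)$. By (c) and Step 2, $\mathcal I_n$ is uniformly bounded and
\[
\mathcal I_n(h)\to(2\pi)^{-\nu}\int Ee^{\mathrm i\lambda^\top(T+Mh)+\mathrm is^\top M_x(D^\theta-h)}\,ds ,
\]
with an integrable integrand. After multiplication by $\det M_x$, the limit is $e^{\mathrm i\lambda^\top Mh}$ times the density at $h$ of the complex measure $E[e^{\mathrm i\lambda^\top T}\mathbf1\{D^\theta\in\cdot\}]$.

Given the remaining subjects, $\tilde h=\sqrt n(\tilde\theta-\theta^*)$ has density $\det(\mathsf X/n)\,n^{\nu/2}q\{-S_n(\theta)\}$ at $h$. The determinant may be replaced by $\det M_x$. This is because $\mathcal I_n$ is bounded for $\lambda=0$, and because fixed deviations of the determinant have probability $O(n^{-r})$ for every $r$. For continuous $\chi$ with compact support, it follows that
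\[
E\bigl[\chi(\tilde h)e^{\mathrm i\lambda^\top T_{n,\ell}(\tilde\theta)}\bigr]\to E\bigl[\chi(D^\theta)e^{\mathrm i\lambda^\top(T+MD^\theta)}\bigr].
\]
Since $\tilde h$ is tight, we can let $\chi\uparrow1$. Now use (b) and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{l:w}
In both regimes, for $\varphi\in L^2(P_1)$ and integers $l\ge1$,
\[
N^{-1}\sum_jw_j^l\varphi(Z_j)\to_pm_lE_1\varphi .
\]
Here $m_l$ is the $l$th moment of a $\mathrm{Gamma}(2k)$ variable divided by $2k$. In particular, $m_1=1$ and $m_2=1+1/(2k)$.
\end{lemma}

\begin{proof}
In the local regime, the probability transforms of the $a_j$ are independent uniforms. Fix the records of two donors. Their weights are then asymptotically independent with the stated Gamma law, and all their conditional moments are uniformly bounded. The conditional mean of $(w_1^l-m_l)(w_2^l-m_l)$ thus tends to zero boundedly. It depends only on $N$ and the two uniforms. By the Cauchy--Schwarz inequality, $N^{-1}\sum_j(w_j^l-m_l)\varphi(Z_j)$ tends to zero in mean square.

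For the fitted regime, apply Lemma~\ref{l:sub} with $M=0$. The statistic is additive. Deleting $\ell$ subjects rescales the weights by $1+O_p(1/n)$ and otherwise alters only $O(1)$ of them. Each weight is $O_p(\log n)$ by Lemma~\ref{l:space}(ii), and $\max_j|\varphi(Z_j)|=o_p(\sqrt n)$, so (b) holds.
\end{proof}

\subsection{Sums over matched pairs}

Call $(i,p)$ \emph{regular} if $f_{0,\theta^{(p)}}(t_i^{(p)})\le C_*f_{1,\theta}(t_i^{(p)})$. Given the donors and coefficients, a pair is regular with donor $j$ with probability at most $Cw_j/N$. Let $n_j$ count the regular pairs with donor $j$. Binomial moment and tail bounds, Lemma~\ref{l:space}(ii) and Lemma~\ref{l:w} give
\begin{equation}\label{eq:counts}
\max_jn_j=O_p(\log n),\qquad n^{-1}\sum_jn_j^l=O_p(1)\quad\text{for each }l .
\end{equation}
Since $L/\log n\to\infty$, with probability tending to one at least half the flagged pairs are irregular. By (A5),
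\begin{equation}\label{eq:flag}
\#\{\text{irregular pairs}\}+\#\{\text{flagged pairs}\}=O_p(n^{(1-\alpha)/2}).
\end{equation}

Call $\varphi(W,\xi,Z;\gamma)$ \emph{admissible} if it satisfies two conditions. It is bounded by a product of envelopes. It is also a function of $\gamma$ and of finitely many measurable features of $(W,\xi)$ and of $Z$, and this function is almost surely continuous under the law of $(W,\xi,Z^\dagger,\gamma^*)$. Examples are $H$, $H-G$, and their products with $U(Z)$ or $d(Z)$.

Let $\varphi_i^{(p)}$ be the value of $\varphi$ for the pair $(i,p)$, and put $\varphi^\dagger=\varphi(W,\xi,Z^\dagger;\gamma^*)$. Define
\[
\bar\varphi(Z)=E_0\{\varphi(W',\xi,Z;\gamma^*)\mid t'=t\},\qquad
\Phi_j=\frac1m\sum_{\substack{(i,p)\text{ regular}\\J_i^{(p)}=j}}\varphi_i^{(p)} .
\]

\begin{lemma}\label{l:lln}
In both regimes, for admissible $\varphi$,
\begin{align}
\frac1n\sum_{i\in\cM}\varphi_i^{(p)}&\to_pE\{(1-R)\varphi^\dagger\}=E(R\rho\bar\varphi),\label{eq:L1}\\
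\frac1n\sum_{j\in\cO}\Phi_j^{\otimes2}&\to_p\Bigl(1+\frac1{2k}\Bigr)E(R\rho^2\bar\varphi^{\otimes2})+\frac1mE\{(1-R)\varphi^{\dagger\otimes2}\}.\label{eq:L2}
\end{align}
The first limit is unchanged if only regular pairs are included.
\end{lemma}

\begin{proof}
Irregular pairs contribute $O_p(n^{-1/2+})$ to \eqref{eq:L1}, so we omit them.

\emph{Selection probabilities.}
Let $\chi(W,\xi)$ be bounded and measurable. Given the donors and coefficients, the mean of $\chi\mathbf1\{(i,p)\text{ regular},J_i^{(p)}=j\}$ is
\[
c_j=k^{-1}\int_{C_j}r_n\,dF_\theta ,
\]
where $r_n$ is the $F_\theta$-density of $E_0[\chi\mathbf1\{\text{regular},\ x^\top\theta^{(p)}\in\cdot\}]$. By the definition of regularity, $|r_n|\le C_*\sup|\chi|$. By Lemma~\ref{l:space}(i) and (A5), $\int|r_n-r|\,dF_\theta\to_p0$, where $r=(\pi_1/\pi_0)\rho E_0(\chi\mid t)$ is bounded. We claim that
\begin{equation}\label{eq:cj}
\sum_j|c_j-r(t_j)w_j/N|\to_p0 .
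\end{equation}

Choose a bounded Lipschitz $\tilde r$ within $\epsilon$ of $r$ in $L^1(F_{\theta^*})$. Replacing $r_n$ by $\tilde r$ costs at most $\epsilon+o_p(1)$, since each point lies in $k$ cells. Replacing $r(t_j)$ by $\tilde r(t_j)$ costs the same, by Lemma~\ref{l:w}. Replacing $\tilde r$ on $C_j$ by $\tilde r(t_j)$ costs $o_p(1)$. Indeed, each cell has mass $O_p(\log n/n)$, the finite cells have total length $O_p(n^{0+})$, and $\max_j|a_j-t_j|\to_p0$. Lemma~\ref{l:space}(iv) now proves \eqref{eq:cj}.

\emph{Product functions.}
Let $\chi_0(Z)$ be bounded. By \eqref{eq:cj} and Lemma~\ref{l:w}, the conditional mean of \eqref{eq:L1} for $\varphi=\chi_0\chi$ tends to $\pi_0E_1(\chi_0r)=E(R\rho\bar\varphi)$. Its conditional variance is $O(1/n)$.

Next consider $n^{-1}$ times the sum of $\chi_0(Z_j)\chi(W_i,\xi_i^{(p)})\chi'(W_{i'},\xi_{i'}^{(q)})$ over $i\ne i'$ for which $(i,p)$ and $(i',q)$ are regular and share a donor $j$. Its conditional mean is
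\[
\frac{|\cM|(|\cM|-1)}n\sum_j\chi_0(Z_j)c_jc_j'\ \to_p\ \frac{\pi_0^2}{\pi_1}\Bigl(1+\frac1{2k}\Bigr)E_1(\chi_0rr').
\]
Here we used \eqref{eq:cj}, the bounds $|c_j|,|c_j'|\le Cw_j/N$, the Cauchy--Schwarz inequality, and Lemma~\ref{l:w} with $l=2,3$. Given one recipient, another shares its donor regularly with probability $O_p(\log n/n)$. The variance formula for U-statistics therefore bounds the conditional variance by $O_p(\log^2n/n)$.

\emph{General functions.}
Products determine weak convergence. Hence the empirical measures of the features converge weakly in probability, both for single pairs and for two pairs sharing a donor. By \eqref{eq:counts} and H\"older's inequality, every power of every envelope has integral $O_p(1)$ under these measures. The continuous mapping theorem and truncation extend the limits to admissible functions. This proves \eqref{eq:L1} and shows that the terms with $i\ne i'$ give the first term of \eqref{eq:L2}.

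The terms with $i=i'$ and $p=q$ give the second term, by \eqref{eq:L1}. A term with $i=i'$ and $p\ne q$ requires
\[
|t_i^{(p)}-t_i^{(q)}|\le\delta_k(t_i^{(p)})+\delta_k(t_i^{(q)}).
\]
The right side is $o_p(n^{-1/2})$ by Lemma~\ref{l:space}(iii). The left side, multiplied by $\sqrt n$, has a limit with no atom at zero. Such recipients are therefore a vanishing fraction, and their contribution is $o_p(1)$ by the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{Unflagged and regular sums.}
Suppose that $\max|e_i^{(p)}|=O_p(n^{0+})$ and $n^{-1}\sum_{i,p}|e_i^{(p)}-\varphi_i^{(p)}|^2=O_p(n^{-\epsilon})$ for some $\epsilon>0$. Let $E_j$ be $m^{-1}$ times the sum of $e_i^{(p)}$ over unflagged pairs with donor $j$. Then
\begin{equation}\label{eq:compare}
n^{-1}\sum_j|E_j-\Phi_j|^2\to_p0 .
\end{equation}
Indeed, the pairs that enter only one of the two sums number $O_p(\sqrt n)$ in all and $O_p(L)$ per donor. They contribute $O_p(Ln^{-1/2+})$. The pairs that enter both contribute $O_p(n^{-\epsilon}\log n)$, by \eqref{eq:counts} and the Cauchy--Schwarz inequality.

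\begin{lemma}\label{l:drift}
Let $(l,\epsilon_n)$ be $(k,n^{-1/2})$ or $(L,b)$. Let $\theta,\theta',\gamma$ be deterministic and within $O(\epsilon_n)$ of $\theta^*,\theta^*,\gamma^*$. Put
\[
\Lambda_i=\partial_aG_i\,x_i^\top(\theta'-\theta^*)+\partial_\theta G_i(\theta-\theta^*)+\partial_\gamma G_i(\gamma-\gamma^*).
\]
Then, with the maximum taken over the $l$ donors nearest to $x_i^\top\theta'$,
\[
\frac1n\sum_{i\in\cM}\max_j|G(W_i,a_j,\theta,\gamma)-G_i-\Lambda_i|=o_p(\epsilon_n).
\]
\end{lemma}

\begin{proof}
In both cases $ln^{-1+\epsilon}=o(\epsilon_n)$ for small $\epsilon$. The arguments of $G$ are within
\[
r_i=\delta_l(x_i^\top\theta)+C\epsilon_n|x_i|
\]
of $(t_i,\theta^*,\gamma^*)$. By Lemma~\ref{l:space}(iii), $r_i$ exceeds the constant in (A4) for a fraction $O_p(ln^{-1+})$ of recipients. Their terms are $O_p(n^{0+})$, so they are negligible.

Each remaining term is at most $CB(W_i)r_i$. The first part of this bound averages to $o_p(\epsilon_n)$, and the second is $\epsilon_n$ times an integrable variable. For any one recipient, $|a_j-x_i^\top\theta'|\le\delta_l(x_i^\top\theta')=o_p(\epsilon_n)$. Its term is thus $o_p(\epsilon_n)$ by differentiability. Dominated convergence completes the proof.
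\end{proof}

\subsection{Sampling distribution}

With scores evaluated at $\beta^*$, define
\[
T_n^{(p)}=\frac1{\sqrt n}\Biggl\{\sum_{j\in\cO}U_j+\sum_{i\in\cM}G_i+\sum_{i:\,(i,p)\text{ unflagged}}(U_i^{(p)}-G_i)\Biggr\},\qquad T_n=\frac1m\sum_pT_n^{(p)} .
\]

\begin{lemma}\label{l:clt}
In the fitted regime, $T_n\Rightarrow N(0,\Delta)$.
\end{lemma}

\begin{proof}
\emph{Local regime.}
Put $e_i^{(p)}=U_i^{(p)}-G(W_i,a_{J_i^{(p)}},\theta,\gamma^{(p)})$, and form the unflagged sums $E_j$. Lemma~\ref{l:drift} and \eqref{eq:flag} give
\[
T_n=\frac1{\sqrt n}\Bigl\{\sum_{\cO}(U_j+E_j)+\sum_{\cM}G_i\Bigr\}+\kappa_0h+\kappa_1\bar v+o_p(1),\qquad \bar v=\frac1m\sum_pv_p .
\]
We use a martingale representation in the manner of Abadie and Imbens (2012). Stack $o_j=(U_j,d_j)$, pad $G_i$ and $E_j$ with zeros, and put $\bar o_j=E_1(o_j\mid a_j)$.

In the first $n$ steps, reveal each indicator $R_i$, together with the prediction for a donor, or $W_i$ and the selection seeds for a recipient. The increments $R_i\bar o_i+(1-R_i)G_i$ are independent with mean zero. After these steps, all assignments and flags are known.

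Next reveal, one donor at a time, the record $Z_j$ and the seeds $\xi_i^{(p)}$ of the pairs assigned to it. The increments $X_j=o_j-\bar o_j+E_j$ are conditionally independent and centered. The largest squared increment has expectation $O(L^2n^{\epsilon})=o(n)$ for small $\epsilon$.

The cross term $n^{-1}\sum_j\bar o_jX_j^\top$ is conditionally centered, with variance $O_p(L^2n^{-1+})$. The normalized sum of squared increments is therefore
\[
n^{-1}\sum_{\cM}G_i^{\otimes2}+n^{-1}\sum_{\cO}(o_j+E_j)^{\otimes2}+o_p(1).
\]
Take $\varphi=H-G$, so that $\bar\varphi=g$. Lemma~\ref{l:drift} verifies the hypothesis of \eqref{eq:compare}, which lets us replace $E_j$ by $\Phi_j$. Lemma~\ref{l:lln} then shows that this sum converges to a constant matrix.

A martingale array is asymptotically normal if its sum of squared increments converges in probability to a constant and its largest increment tends to zero in $L^2$ (McLeish, 1974). Thus
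\begin{equation}\label{eq:local}
(T_n,D_n)\Rightarrow(T+\kappa_0h+\kappa_1\bar v,\ D),
\end{equation}
where $(T,D)$ is centered normal. By \eqref{eq:L1} and \eqref{eq:L2},
\[
\Var(T+\kappa D)=\Delta-m^{-1}\kappa_1Q\kappa_1^\top .
\]

\emph{Fitted donor coefficient.}
Keep $v$ fixed and write $T_n(\theta;v)$. The pair $(T_n,D_n)$ is additive, so only condition (b) of Lemma~\ref{l:sub} remains to be checked.

Since $\hat\theta$ is symmetric in the donors, the donors are exchangeable. In each imputation, a given donor therefore lies in the pools of $k|\cM|/N$ recipients on average. Deleting donors outside a pool does not change that pool. So deleting $\ell$ subjects changes $O_p(1)$ assignments.

A donor whose flag changes has at most $L+O_p(1)$ recipients in that imputation. The total change in $T_n$ is $O_p(Ln^{-1/2+})=o_p(1)$, and the change in $D_n$ is also $o_p(1)$. Hence, for almost every $v$,
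\[
(T_n(\hat\theta;v),D_n)\Rightarrow(T+\kappa_0D^\theta+\kappa_1\bar v,\ D).
\]

\emph{Parameter draws.}
By (A2), the vectors $v_p=\sqrt n(\psi^{(p)}-\psi^*)$ may be replaced, with total variation error $o(1)$, by conditionally independent $N(D_n,Q)$ vectors. Let $\phi_Q$ be the $N(0,Q)$ density. For bounded continuous $\chi$, the expectation of $\chi(T_n,D_n,v)$ becomes
\[
\int E\Bigl[\chi\{T_n(\hat\theta;v),D_n,v\}\prod_p\phi_Q(v_p-D_n)\Bigr]dv .
\]
The integrand converges for almost every $v$. It is dominated by a constant times $E\prod_p\phi_Q(v_p-D_n)$, a probability density that converges pointwise to a probability density. The limit can therefore be taken inside the integral.

In the limit, $v_p=D+\Xi_p$, where the $\Xi_p\sim N(0,Q)$ are independent of each other and of $(T,D)$. Thus
\begin{equation}\label{eq:joint}
T_n\Rightarrow T+\kappa D+\frac1m\sum_p\kappa_1\Xi_p ,
\end{equation}
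jointly with $\sqrt n(\psi^{(p)}-\hat\psi)\Rightarrow\Xi_p$. This limit has variance $\Delta$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:clt}.}
For now, let $\alpha\ge0$. By \eqref{eq:L1}, the averages $P_nU^{(p)}(\beta)$ and $P_n\partial_\beta U^{(p)}(\beta)$ converge for each $\beta$. The envelopes in (A3) make the convergence uniform on $\mathcal B$. Hence $\hat\beta^{(p)}\to_p\beta^*$ and $\hat\tau_p\to_p\tau$.

Each $T_n^{(p)}$ is tight, by Lemma~\ref{l:clt} with $m=1$. Moreover,
\[
\sqrt nP_nU^{(p)}(\beta^*)=T_n^{(p)}+\mathcal E_n^{(p)},\qquad
\mathcal E_n^{(p)}=\frac1{\sqrt n}\sum_{i:\,(i,p)\text{ flagged}}(U_i^{(p)}-G_i),
\]
and $\mathcal E_n^{(p)}=O_p(n^{-\alpha/2+})$ by \eqref{eq:flag}. Taylor expansion about $\hat\beta^{(p)}$ gives
\[
P_nU^{(p)}(\beta^*)=\hat\tau_p(\hat\beta^{(p)}-\beta^*)+O_p(|\hat\beta^{(p)}-\beta^*|^2).
\]
It follows that $\hat\beta^{(p)}-\beta^*=O_p(n^{-1/2+})$ and
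\begin{equation}\label{eq:lin}
\sqrt n(\hat\beta^{(p)}-\beta^*)=\tau^{-1}T_n^{(p)}+\hat\tau_p^{-1}\mathcal E_n^{(p)}+o_p(1).
\end{equation}
If $\alpha>0$, the middle term is $o_p(1)$. Average over $p$ and apply Lemma~\ref{l:clt}.\hfill$\square$

\subsection{Variance estimators}

\begin{lemma}\label{l:Ghat}
We have $\hat\kappa_0\to_p\kappa_0$, $\hat\kappa_1\to_p\kappa_1$, and $\max_i|\widehat G_i-G_i|=O_p(n^{0+})$. For some $\epsilon>0$, with probability tending to one, $|\widehat G_i-G_i|\le n^{-\epsilon}$ for all but $n^{1/2-\epsilon}$ recipients.
\end{lemma}

\begin{proof}
The bound on the maximum follows from the envelopes. Replacing $\hat\beta$ by $\beta^*$ changes each $\widehat G_i(\theta,\theta',\gamma)$ by $O_p(n^{-1/2+})$, uniformly, so we make this replacement.

By (A2), up to a vanishing total variation error, $\sqrt n(\psi^{(1)}-\psi^*)$ is tight and has a bounded conditional density given the data. By Fubini's theorem and dominated convergence, it suffices to prove the claims when $\psi^{(1)}=\psi^*+v/\sqrt n$ with $v$ fixed.

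Given the predictions and $W_i$, the $L$ terms of $\widehat G_i(\theta,\theta',\gamma)$ are independent, with means $G(W_i,a_j,\theta,\gamma)$. The Marcinkiewicz--Zygmund inequality with high moments and a union bound show that their centered average is $O_p(L^{-1/2}n^{0+})$, uniformly in $i$. This is $o_p(b)$. Lemma~\ref{l:drift} with $(l,\epsilon_n)=(L,b)$ now gives the convergence of the difference quotients.

For the last claim, $\theta=\theta'$. By Lemma~\ref{l:space}(iii), only $O_p(Ln^{2\epsilon+})$ recipients have $\delta_L(x_i^\top\theta)>n^{-2\epsilon}$. For the others, (A4) puts the conditional mean within $O_p(n^{-2\epsilon+})$ of $G_i$, uniformly. Choose $\epsilon<c_1/2$ with $3\epsilon<1/2-c_1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}.}
There are $O_p(\sqrt n)$ flagged pairs. By Lemma~\ref{l:Ghat} and the rate for $\hat\beta^{(p)}$,
\[
n^{-1/2}\sum_{i:\,(i,p)\text{ flagged}}\hat e_i^{(p)}=\mathcal E_n^{(p)}+o_p(1).
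\]
Combining this with \eqref{eq:tilde} and \eqref{eq:lin} gives $\sqrt n(\tilde\beta-\beta^*)=\tau^{-1}T_n+o_p(1)$, which converges to $N(0,V)$. If $\alpha>0$, then $\mathcal E_n^{(p)}=o_p(1)$, so $\tilde\beta-\hat\beta=o_p(n^{-1/2})$.

Lemma~\ref{l:Ghat} also shows that $\hat e_i^{(p)}$ satisfies the hypothesis of \eqref{eq:compare} with $\varphi=H-G$. Therefore
\[
P_n\hat\eta^{\otimes2}=\frac1n\sum_{\cM}G_i^{\otimes2}+\frac1n\sum_{\cO}(U_j+\kappa d_j+\Phi_j)^{\otimes2}+o_p(1).
\]
Expand the square. Apply \eqref{eq:L1} to the cross terms and \eqref{eq:L2} to $\Phi_j^{\otimes2}$. The limit is $\Delta-m^{-1}\kappa_1Q\kappa_1^\top$, and the last term of \eqref{eq:new} supplies the remainder.\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:ymw}.}
The $\gamma$ columns of $\hat\kappa^\circ$ converge by \eqref{eq:L1}. For the $\theta$ columns, fix $p$. Let $\theta'=\theta^{(p)}+\Sigma^{1/2}Z_0$ with $Z_0$ standard normal, and set
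\[
\tilde\omega_{ir}=k^{-1}P_{Z_0}(x_i^\top\theta'\in I_r)=k^{-1}\int_{I_r}\phi_{s_i}(a-t_i^{(p)})\,da .
\]
We first show that
\begin{equation}\label{eq:omega}
n^{-1}\sum_{i,r}|\omega_{ir}-\tilde\omega_{ir}|=O_p(n^{-\epsilon})\quad\text{for some }\epsilon>0 .
\end{equation}
Because $x$ contains an intercept, $\max_is_i^{-1}=O_p(\sqrt n)$. Call $I_r$ \emph{short} if $|I_r|\le n^{-2/3}$, and \emph{long} otherwise.

The kernel has total variation $C/s_i$. The midpoint errors on short intervals therefore sum to $O_p(n^{-1/6})$ for each recipient, uniformly.

By Lemma~\ref{l:space}(ii), the long intervals have total $F_{\hat\theta}$-mass $O_p(n^{-1/3+})$. By (A5), their weights $\tilde\omega_{ir}$, summed over $r$ and averaged over recipients, are also $O_p(n^{-1/3+})$. If $I_r$ does not contain $t_i^{(p)}$, the kernel is monotone on it, so $\omega_{ir}\le2\tilde\omega_{ir}$.

If $I_r$ contains $t_i^{(p)}$, use $\omega_{ir}\le C|I_r|/s_i$. A recipient is regular and falls in a given $I_r$ with conditional probability $O_p(\log n/n)$. It is irregular with conditional probability $O_p(n^{-(1+\alpha)/2})$. Since $\sum_r|I_r|=O_p(n^{0+})$, these terms average to $O_p(n^{-1/2+}+n^{-\alpha/2+})$. This proves \eqref{eq:omega}.

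The other factors in \eqref{eq:kymw} are $O_p(n^{0+})$. We may thus replace $\omega$ by $\tilde\omega$, and we may include or omit the long intervals. Split each weight $\tilde\omega_{ir}$ equally between the two endpoints of $I_r$. Apart from the $2k$ end donors, the result is the average over $Z_0$ of a rule that selects uniformly among the $k$ donors on each side of $x_i^\top\theta'$.

The proof of \eqref{eq:L1} applies to this rule, with regularity defined using $\theta'$ and with $r_n$ averaged over $Z_0$. Irregular values and end donors carry total weight $O_p(n^{-1/2})$. For the other donors, $c_j$ is $(2k)^{-1}$ times the integral of $r_n$ over $[a_{(r-k)},a_{(r+k)}]$. So \eqref{eq:cj} holds as before, without needing Lemma~\ref{l:space}(iv). The bound $Cw_j/N$ on the selection probabilities again controls the envelopes.

On a short interval, every point is within $o_p(1)$ of $t_j$ for either endpoint donor $j$, uniformly. By (A6), the limit of \eqref{eq:kymw} is therefore
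\[
E\bigl[(1-R)\partial_aG^\circ(W,t)(x-x^\dagger)^\top\bigr].
\]
Since $E(x^\dagger\mid W,R=0)=E_1(x\mid t)$, this is the stated matrix.

In \eqref{eq:ymw}, $\widehat W_d\to_p0$ by (A6). By \eqref{eq:flag}, the squared norms of the donor sums over irregular pairs average to $O_p(n^{-\alpha+})$. By \eqref{eq:counts} and (A3), we may replace $\hat\beta^{(p)}$ by $\beta^*$ in the regular sums. Thus, with $\varphi=H$,
\[
\widehat\Delta^\circ=n^{-1}\sum_{\cO}(U_j+\kappa^\circ d_j+\Phi_j)^{\otimes2}+o_p(1).
\]
Now $\bar\varphi=g+\mu$, and Lemma~\ref{l:lln} gives \eqref{eq:Dymw}.\hfill$\square$

\subsection{Special cases}

\paragraph{Proof of Corollary~\ref{cor:lin}.}
For $F_\theta$-almost every $a$,
\[
G(W,a,\theta)=z\{a-E_1(x\mid x^\top\theta=a)^\top(\theta-\theta^*)-z^\top\beta^*\}.
\]
Hence $G=0$ and $\partial_aG=z=\partial_aG^\circ$. By Lemma~\ref{l:space}(i), $E_1(x\mid x^\top\theta=a)$ converges in $F_{\theta^*}$-measure to $E_1(x\mid t=a)$ as $\theta\to\theta^*$. It follows that $\partial_\theta G=-zE_1(x\mid t)^\top$, so $\kappa=\kappa^\circ$. Substitute $G=\mu=0$ in \eqref{eq:gap}.\hfill$\square$

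\paragraph{Proof of Proposition~\ref{pr:edge}.}
Take $C_*\ge2$. With probability tending to one, a pair is irregular exactly when $t_i^{(p)}$ lies outside $[\hat\theta_0,\hat\theta_0+\hat\theta_1]$. Such a pair selects uniformly from the top $k$ or the bottom $k$ donors.

Write $\Xi_{np}=\sqrt n(\theta^{(p)}-\hat\theta)$. By binomial concentration, each of the top $k$ donors receives
\[
\sqrt n\,\pi_0(\Xi_{np0}+\Xi_{np1})_+/k+o_p(\sqrt n)
\]
irregular pairs in imputation $p$. Each of the bottom $k$ receives $\sqrt n\,\pi_0(-\Xi_{np0})_+/k+o_p(\sqrt n)$.

Only these $2k$ donors can be flagged, so the flagged and irregular sets differ by $O_p(L)$ pairs. For an irregular pair with donor $j$, we have $U_i^{(p)}-G_i=\sigma\varepsilon_j+O_p(n^{-1/2})$, uniformly. Let $\bar\varepsilon_+$ and $\bar\varepsilon_-$ be the mean errors of the top and bottom $k$ donors. Then
\[
m^{-1}\sum_p\mathcal E_n^{(p)}=\sigma(c_+\bar\varepsilon_++c_-\bar\varepsilon_-)+o_p(1),
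\]
with $c_\pm$ evaluated at the $\Xi_{np}$.

Append $(\bar\varepsilon_+,\bar\varepsilon_-)$ to the statistic in Lemma~\ref{l:clt}. In the local regime, these two variables are independent $N(0,1/k)$. They are also independent of the martingale once the $2k$ corresponding increments are removed, which changes it by $o_p(1)$. They are additive, and deleting $\ell$ subjects leaves them unchanged with probability tending to one.

The remaining steps of Lemma~\ref{l:clt} therefore give \eqref{eq:joint} jointly with independent $\bar\varepsilon_\pm$. Since $\hat\tau_p=1$, equation \eqref{eq:lin} yields the stated limit.

The last term of the limit has conditional mean zero given the other two, which gives the variance. The excess is at least $\sigma^2(Ec_+)^2/k$, and $Ec_+>0$ does not depend on $m$. Finally, the moment generating function of the limit at $\lambda$ is a finite positive multiple of
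\[
E\exp\Bigl\{\frac\lambda m\sum_p\kappa_1\Xi_p+\frac{\lambda^2\sigma^2}{2k}(c_+^2+c_-^2)\Bigr\}.
\]
This is infinite for large $\lambda$, because $c_+^2$ grows quadratically on an open cone. The limit is therefore not normal.\hfill$\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A. and Imbens, G.~W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.

Abadie, A. and Imbens, G.~W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica} 76, 1537--1557.

Abadie, A. and Imbens, G.~W. (2012). A martingale representation for matching estimators. \emph{J. Amer. Statist. Assoc.} 107, 833--843.

Abadie, A. and Imbens, G.~W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22, 2442--2485.

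Galvao, A.~F., Hounyo, U. and Lu, L. (2026). Quantile treatment effects by propensity score matching. arXiv:2612.14032.

Giganti, M.~J. and Shepherd, B.~E. (2020). Multiple-imputation variance estimation in studies with missing or misclassified inclusion criteria. \emph{Amer. J. Epidemiol.} 189, 1628--1632.

Haussler, D. and Welzl, E. (1987). $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 127--151.

Holst, L. (1979). Two conditional limit theorems with applications. \emph{Ann. Statist.} 7, 551--557.

Le Cam, L. (1958). Un th\'eor\`eme sur la division d'un intervalle par des points pris au hasard. \emph{Publ. Inst. Statist. Univ. Paris} 7, 7--16.

Little, R.~J.~A. (1988). Missing-data adjustments in large surveys. \emph{J. Bus. Econom. Statist.} 6, 287--296.

McLeish, D.~L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.

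Meng, X.-L. (1994). Multiple-imputation inferences with uncongenial sources of input. \emph{Statist. Sci.} 9, 538--558.

Otsu, T. and Rai, Y. (2017). Bootstrap inference of matching estimators for average treatment effects. \emph{J. Amer. Statist. Assoc.} 112, 1720--1732.

Prohorov, Yu.~V. (1952). A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR} 83, 797--800.

Robins, J.~M. and Wang, N. (2000). Inference for imputation estimators. \emph{Biometrika} 87, 113--124.

Rubin, D.~B. (1987). \emph{Multiple Imputation for Nonresponse in Surveys}. Wiley.

van Buuren, S. and Groothuis-Oudshoorn, K. (2011). mice: Multivariate imputation by chained equations in R. \emph{J. Statist. Softw.} 45(3), 1--67.

von Hippel, P.~T. (2025). Imputing with predictive mean matching can be severely biased when values are missing at random. arXiv:2506.22981.

Yang, S. and Kim, J.~K. (2020). Asymptotic theory and inference of predictive mean matching imputation using a superpopulation model framework. \emph{Scand. J. Statist.} 47, 839--861.

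Yang, S. and Zhang, Y. (2023). Multiply robust matching estimators of average and quantile treatment effects. \emph{Scand. J. Statist.} 50, 235--265.

Yu, S., D'Agostino McGowan, L. and Williamson, B.~D. (2026). Robust variance estimation for multiple imputation using predictive mean matching or parametric imputation models. arXiv:2610.12215.

Zeng, Y., Tong, G., Tong, J., Lu, H., Mukherjee, B. and Li, F. (2026). Where to weight? Estimating population causal effects with weighted double score matching in complex surveys. arXiv:2610.25870.

\endgroup
\end{document}
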